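\documentclass[a4paper,11pt]{amsproc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{mydef}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand\GH{\mathsf{H}}
\newcommand\Q{\mathsf{Q}}
\newcommand\PG{\mathsf{PG}}
\newcommand\sympl{\mathsf{W}}
\newcommand\F{\mathbb{F}}
\DeclareMathOperator\inc{\mathrm{I}}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Tr{Tr}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title{Regular induced subgraphs of generalized hexagons of square, cube and prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c(k,g)$ be the least order of a $k$-regular graph of girth $g$. A $t$-good structure in a
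generalized polygon of order $q$ is the complement of an induced $(q+1-t)$-regular subgraph of its
incidence graph. Bamberg, Bishnoi and Royle proved that $c(q,12)\le 2(q^5-3q^3)$ for prime powers
$q$, and asked for $1$-good structures of size $q^4+\omega(q^3)$ in the split Cayley hexagon
$\GH(q)$.

We construct such structures when $q$ is a square or a cube. For square $q$ we obtain
\[c(q,12)\le 2\bigl(q^5-q^3\sqrt q-2q^3\bigr),\]
and we show that the largest $t$-good structure in $\GH(q)$ has size $tq^4+\Theta(tq^{7/2})$ for
all $1\le t\le q-\sqrt q$. We also lower the known bound on $c(q,12)$ for every prime power
$q\ge4$.

The order of magnitude found for squares does not hold for all $q$. Using the polynomial method, we
prove that for a prime $p$ every $1$-good structure has size at most $p^4+O(p^{31/9})$ in $\GH(p)$,
and at most $p^2+O(p^{7/5})$ in the symplectic quadrangle $\sympl(3,p)$. Both error terms are
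smaller, by a power of $p$, than those given by the Expander Mixing Lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{cage problem} is to determine $c(k,g)$, the least number of vertices of a $k$-regular
graph of girth $g$. For $g\in\{6,8,12\}$ and $k-1$ a prime power, the minimum is attained by the
incidence graph of a generalized polygon. For other degrees very few values are known (see the
survey \cite{EJ}), and the usual source of upper bounds, going back to Brown \cite{Brown}, is to
pass to a regular subgraph of a polygon of order $q\ge k$. In this way Araujo-Pardo, Balbuena and
H\'eger \cite{ABH} showed that $c(k,12)\le 2kq^2(q^2-1)$ for every prime power $q\ge k\ge 3$.

G\'acs and H\'eger \cite{GH} called the set of deleted points and lines a \emph{$t$-good structure}
when what remains is $(q+1-t)$-regular. The larger the structure, the smaller the graph. For square
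$q$ they used $t$ disjoint Baer subplanes of $\PG(2,q)$. Beukemann and Metsch \cite{BM} studied
$1$-good structures in the quadrangle $\Q(4,q)$, which is the dual of $\sympl(3,q)$.

The work closest to ours is that of Bamberg, Bishnoi and Royle \cite{BBR}. They deduced from the
Expander Mixing Lemma that a $t$-good structure has size at most
\begin{equation}\label{eq:intro}
tq^2+(\sqrt2+o(1))\,tq^{3/2}\qquad\text{and}\qquad tq^4+(\sqrt3+o(1))\,tq^{7/2}
\end{equation}
in a generalized quadrangle and hexagon of order $q$, respectively. For square $q$ they lifted a
Baer subplane to a $1$-good structure of size $q^2+q^{3/2}+2q+1$ in $\sympl(3,q)$. In the split
Cayley hexagon $\GH(q)$ their largest example has size $q^4+4q^3+q^2+q+1$, which gives
\begin{equation}\label{eq:BBR}
c(q,12)\le 2(q^5-3q^3).
\end{equation}
We know of no later improvement of \eqref{eq:intro} or \eqref{eq:BBR} for an infinite family. The
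paper \cite{BBR} ends with the problem of finding $1$-good structures of size $q^4+\omega(q^3)$ in
$\GH(q)$, and notes that its constructions do not appear to extend to $t>1$.

In Section \ref{sec:tgood} we solve this problem for square $q$, and for all $t\le q-\sqrt q$ at
once. We construct $t$-good structures in $\GH(q)$ of size
\[tq^3(q+\sqrt q+1)+q^2+q+1,\]
so the second term in \eqref{eq:intro} is correct up to a factor of $\sqrt3+o(1)$. It follows that
\[c(k,12)\le 2q^3(q+\sqrt q+1)(k-\sqrt q)\qquad\text{for }\sqrt q<k\le q,\]
which is smaller than $2kq^2(q^2-1)$ throughout this range.

In Section \ref{sec:1good} we specialize to $t=1$. For every prime power $q\ge4$ we prove that
$c(q,12)\le 2(q^5-\Delta)$, where one may take
\[
\Delta=\begin{cases}
(\sqrt q+2)\,q^3 & \text{if $q$ is a square},\\
(\sqrt[3]{q}+1)\,q^3 & \text{if $q$ is a cube},\\
5q^3-8q & \text{if $q$ is a power of $3$},\\
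4q^3+q^2-5q-2 & \text{if $q$ is even},\\
3q^3+q^2-2q-3 & \text{in all cases}.
\end{cases}
\]
Each value comes from a $1$-good structure of size at least $q^4+q^3+q^2+q+1+\Delta$. Thus the
problem of \cite{BBR} has a positive answer for cubes too, and \eqref{eq:BBR} is improved for
every $q\ge4$.

These results suggest that the largest $1$-good structure in $\GH(q)$ might have size
$q^4+\Theta(q^{7/2})$ for all $q$. In Section \ref{sec:bounds} we show that this is false. For a
prime $p$, every $t$-good structure has size at most
\[
tp^2+O(t^{6/5}p^{7/5})\ \text{ in }\sympl(3,p),\qquad\quad
tp^4+O(t^{10/9}p^{31/9})\ \text{ in }\GH(p).
\]
For $t=o(\sqrt p)$ these bounds are stronger than \eqref{eq:intro}. They follow from an incidence
theorem of Szemer\'edi--Trotter type for the two polygons. Its proof builds on Lewko's recent proof
of the Szemer\'edi--Trotter theorem in arbitrary fields \cite{Lewko} (see also \cite{MX}). The
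following idea is his: treat the slope as a variable, so that a polynomial of low degree in the
slope which vanishes on many lines through a point must vanish to high order along an auxiliary
line through that point. We replace his multiplicity estimate in the plane by a comparison of
Hilbert functions, which works in the dimensions $3$ and $5$ needed here.

\begin{rem}
We do not decide whether $\GH(p)$ has $1$-good structures of size $p^4+\omega(p^3)$ for prime $p$,
and we do not find the exact coefficient of $q^{7/2}$ for square $q$. See Section \ref{sec:end}.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{VM} for generalized polygons. Throughout, $\Gamma$ is the incidence graph of
$\sympl(3,q)$ or of $\GH(q)$, and we put $e=3$ in the first case and $e=5$ in the second. The graph
$\Gamma$ is bipartite and $(q+1)$-regular, has girth $2(e+1)$, and has $N=1+q+\dots+q^e$ points and
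$N$ lines. The collineation group is transitive on flags, that is, on the edges of $\Gamma$. All
implied constants in this paper are absolute.

\begin{mydef}
Let $1\le t\le q$. A \emph{$t$-good structure} is a set $D$ of points and lines such that every
vertex of $\Gamma$ outside $D$ has exactly $t$ neighbours in $D$. It contains equally many points
and lines, and this number is its \emph{size}. We require that $D$ is not the whole vertex set.
\end{mydef}

For $k\ge3$ the function $c(k,g)$ increases with $g$ \cite[Theorem 1]{FHR}. Hence a nonempty
$k$-regular subgraph of the incidence graph of $\GH(q)$ with $2m$ vertices shows that
$c(k,12)\le2m$.

The second largest eigenvalue $\lambda$ of $\Gamma$ is $\sqrt{2q}$ for $e=3$ and $\sqrt{3q}$ for
$e=5$. Let $I(P,L)$ be the number of incidences between a set $P$ of points and a set $L$ of lines.
Since $(q+1)/N\le q^{1-e}$, the Expander Mixing Lemma \cite[Theorem 5.1]{Haemers} gives
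\begin{equation}\label{eq:mix}
I(P,L)\le q^{1-e}|P||L|+\sqrt{3q|P||L|}.
\end{equation}
The bound of \cite[Section 3]{BBR} says that the size $m$ of a $t$-good structure
satisfies\footnote{For hexagons the right-hand side equals $t(q+1)(q^2+q+1)(q+\sqrt{3q}+1)$. The
arXiv version of \cite{BBR} has $q^2+1$ in place of $q^2+q+1$, owing to a slip in a factorization.
This does not affect \eqref{eq:intro}.}
\begin{equation}\label{eq:spectral}
m\le \frac{tN}{q+1-\lambda}.
\end{equation}

We use two standard descriptions of $\GH(q)$. In the first \cite[Section 2.4.13]{VM}, its points are
those of the quadric $\Q(6,q)$ with equation $X_0X_4+X_1X_5+X_2X_6=X_3^2$. Its lines are the lines
of this quadric whose Grassmann coordinates satisfy six linear equations, one of which is
$p_{12}=p_{34}$. The lines through a point form a plane pencil.

The second is the coordinatization of \cite[Section 3.5.1]{VM}, which we relabel by
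$[k,b,k',b',k'']=[v_0,-v_1,w,v_2,v_3]$ and $(a,l,a',l',a'')=(a,x_3,x_2,z,-x_1)$. Let $\Omega$ be the
subgraph induced on the elements at distance at least $4$ from the line $[\infty]$. Its vertices are
the points (round brackets) and lines (square brackets) occurring in the incidences
\[
[v_0,v_1,v_2,v_3,w]\inc(v_0,v_1,v_2,w)\inc[v_0,v_1,w],\qquad
(a,x_1,x_2,x_3,z)\inc[a,x_2,x_3,z],
\]
with all entries in $\F_q$. The remaining edges of $\Omega$ join $(a,x_1,x_2,x_3,z)$ to
$[v_0,v_1,v_2,v_3,w]$ precisely when
\begin{equation}\label{eq:coord}
\begin{aligned}
x_1&=v_1-av_0,\\
x_2&=v_2-2av_1+a^2v_0,\\
x_3&=v_3-3av_2+3a^2v_1-a^3v_0,\\
z&=w+v_0v_3-3v_1v_2+3av_1^2-3a^2v_0v_1+a^3v_0^2.
\end{aligned}
\end{equation}
Similarly, $\sympl(3,q)$ has points $(a,x_1,x_2)$ and lines $[v_0,v_1,v_2]$ whose incidence is given
by the first two equations of \eqref{eq:coord}; see \cite[Section 3.4.1]{VM}. In both polygons we
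call the points and lines with $e$ coordinates \emph{affine}. They span $q^{e+1}$ edges, which is at
least a third of the $(q+1)N$ edges of $\Gamma$.

An \emph{$m$-fold covering} of graphs is a homomorphism that is bijective on every neighbourhood and
has all fibres of size $m$. Under such a map, the preimage of an induced $k$-regular subgraph is an
induced $k$-regular subgraph with $m$ times as many vertices. Our constructions take place in a
quotient of $\Omega$, which is a form of the well-known link between $\GH(q)$ and the twisted cubic
\cite{Kantor,BL}. Let $V=\F_q^4$, with coordinates $v_0,\dots,v_3$. For $a\in\F_q$ put
\[
c_a=(1,a,a^2,a^3),\quad c'_a=(0,1,2a,3a^2),\qquad\text{and put}\quad
c_\infty=(0,0,0,1),\quad c'_\infty=(0,0,1,0).
\]
For $a\in\F_q\cup\{\infty\}$ let $C_a=\langle c_a\rangle$ and $T_a=\langle c_a,c'_a\rangle$. The
graph $\Lambda$ has three kinds of vertices: the vectors $v\in V$, the \emph{lines} $v+C_a$, and the
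\emph{planes} $v+T_a$. We call $a$ the \emph{direction} of the line or plane. The edges join $v$ to
$v+C_a$, and $v+C_a$ to $v+T_a$. Thus vectors and lines have degree $q+1$, and planes have degree
$q$.

\begin{lem}\label{lem:cover}
The graph $\Omega$ is a $q$-fold cover of $\Lambda$.
\end{lem}

\begin{proof}
Forget the coordinates $w$ and $z$. For fixed $a\in\F_q$, the first three equations of
\eqref{eq:coord} define a coset of $C_a$, and the second and third define a coset of $T_a$. So the
tuples $(a,x_1,x_2,x_3)$ and $[a,x_2,x_3]$ are the lines and planes of direction $a$. Likewise
$(v_0,v_1,v_2)$ and $[v_0,v_1]$ are the lines and planes of direction $\infty$. Edges of $\Omega$
map to edges of $\Lambda$. Over each edge of $\Lambda$, the forgotten coordinates at the two ends
differ by a constant, so the two fibres are joined by a perfect matching.
\end{proof}

\section{Bounds on regular induced subgraphs}\label{sec:bounds}

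In this section $q=p$ is prime, and $\theta=1/(2e-1)$. So $\theta=1/5$ for $\sympl(3,p)$ and
$\theta=1/9$ for $\GH(p)$.

We write $x$ for an affine point and $y$ for an affine line, with first coordinates $x_0$ and $y_0$.
The system \eqref{eq:coord} is triangular. Hence there are polynomial maps $X$ and $Y$, with integer
coefficients, such that $X(y,a)$ is the unique affine point on $y$ with first coordinate $a$, and
$Y(x,b)$ is the unique affine line on $x$ with first coordinate $b$. They satisfy the polynomial
identities $X(Y(x,b),x_0)=x$ and $Y(X(y,a),y_0)=y$. These properties are symmetric in points and
lines, and we use no others, so the lemmas below also hold with points and lines interchanged.

The line $Y(x,b)$ is parametrized by $\gamma(x,b,\tau)=X(Y(x,b),x_0+\tau)$, and we have
\begin{equation}\label{eq:flow}
\gamma(x,b,0)=x,\qquad \gamma(\gamma(x,b,\tau),b,\sigma)=\gamma(x,b,\tau+\sigma).
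\end{equation}
Fix an absolute integer $\kappa\ge1$ bounding the total degrees of $X$, $Y$, $\gamma$ and the dual
of $\gamma$. From now on $b$ is an indeterminate, $K=\F_p(b)$, and $K[x]$ is the polynomial ring in
the $e$ coordinates of $x$. For $F\in K[x]$ and an affine point $u$, let $\ord_uF$ be the order of
vanishing at $\tau=0$ of $F(\gamma(u,b,\tau))\in K[\tau]$. It is $\infty$ if this polynomial is
zero.

For $S\subseteq\F_p^e$, let $h_S(d)$ be the dimension of the space of functions $S\to\F_p$ given by
polynomials of degree at most $d$.

\begin{lem}\label{lem:doubling}
For positive integers $m$ and $d$ we have $h_S(md)\le m^eh_S(d)$.
\end{lem}

\begin{proof}
Fix a graded monomial order, and call a monomial standard if it is not the leading monomial of a
polynomial vanishing on $S$. Then $h_S(d)$ counts the standard monomials of degree at most $d$
\cite[Chapter 9, \S3]{CLO}, and a divisor of a standard monomial is standard. Replacing each
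exponent $i$ by $\lfloor i/m\rfloor$ sends standard monomials of degree at most $md$ to standard
monomials of degree at most $d$. This map is at most $m^e$-to-one.
\end{proof}

The next lemma is the heart of the argument.

\begin{lem}\label{lem:key}
There is an absolute constant $C_1\ge1$ with the following property. Let $1\le\mu\le d$ be integers
with $\kappa d<p$. Let $P$ and $L$ be sets of affine points and lines such that every point of $P$
is on at least $(\kappa+1)\mu$ lines of $L$. Suppose that some $F\in K[x]$ of degree at most $d$
satisfies $\mu\le\ord_uF<\infty$ for all $u\in P$. Then
\[\mu^2h_P(d)\le C_1\,d\,h_L(d).\]
\end{lem}

\begin{proof}
Consider the $K$-linear map
\[
J\colon K[x]\to\bigoplus_{u\in P}K[\tau]/(\tau^\mu),\qquad
J(G)=\bigl(G(\gamma(u,b,\tau))\bigr)_{u\in P}.
\]

\emph{Step 1: on polynomials of degree at most $(\kappa+1)d$, the rank of $J$ is at least
$\mu h_P(d)$.} Write $o(u)=\ord_uF$, so that $\mu\le o(u)\le\kappa d<p$. Let $F_i\in K[x]$ be the
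coefficient of $\sigma^i$ in $F(\gamma(x,b,\sigma))$. It has degree at most $\kappa d$. By
\eqref{eq:flow}, $F_i(\gamma(u,b,\tau))$ is the coefficient of $\sigma^i$ in
$F(\gamma(u,b,\tau+\sigma))$. Since $o(u)<p$, the binomial coefficients $\binom{o(u)}{i}$ with
$0\le i\le o(u)$ are nonzero in $\F_p$. Therefore
\begin{equation}\label{eq:orders}
\ord_uF_i=o(u)-i\qquad(0\le i\le o(u)).
\end{equation}

Choose $P_0\subseteq P$ of size $h_P(d)$ and, for each $u\in P_0$, a polynomial
$\delta_u\in\F_p[x]$ of degree at most $d$ that is $1$ at $u$ and $0$ on $P_0\setminus\{u\}$. We
claim that the $\mu h_P(d)$ polynomials
\[G_{u,j}=\delta_u\,F_{o(u)-j}\qquad(u\in P_0,\ 0\le j<\mu)\]
have linearly independent images under $J$. Take a nontrivial linear combination, and among the
pairs occurring in it choose $(u_0,j_0)$ with $i=o(u_0)-j_0$ as large as possible. By
\eqref{eq:orders}, $G_{u_0,j_0}$ has order exactly $j_0$ at $u_0$. Let $(u,j)$ be any other pair
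that occurs. If $o(u)-j<i$, then $F_{o(u)-j}$ has order greater than $j_0$ at $u_0$. If $o(u)-j=i$,
then $u\ne u_0$, so $\delta_u$ has positive order at $u_0$, while $F_i$ has order $j_0$. In both
cases $\ord_{u_0}G_{u,j}>j_0$. The combination thus has order $j_0<\mu$ at $u_0$, and is not in the
kernel of $J$.

\emph{Step 2: a space of polynomials with low degree in $b$.} By Step 1 there are
$\rho=\mu h_P(d)$ monomials $m_1,\dots,m_\rho$ in $x$, of degree at most $(\kappa+1)d$, whose images
under $J$ are independent over $K$. Let $\mathcal V\subseteq\F_p[x,b]$ be the $\F_p$-span of the
products $b^jm_i$ with $0\le j<\mu$. Then $\dim\mathcal V=\mu^2h_P(d)$, and $J$ is injective on
$\mathcal V$.

\emph{Step 3: restriction to $L$ is injective on $\mathcal V$.} Define the $\F_p$-linear map
\[R\colon\mathcal V\to\F_p[a]^L,\qquad R(G)=\bigl(G(X(y,a),y_0)\bigr)_{y\in L}.\]
Suppose that $R(G)=0$. Let $u\in P$ and $j<\mu$, and let $g(b)$ be the coefficient of $\tau^j$ in
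$G(\gamma(u,b,\tau),b)$. We can write $\gamma(u,b,\tau)=u+\tau\eta(b,\tau)$, where the entries of
$\eta$ have degree at most $\kappa$ in $b$. Hence $\deg g\le\mu-1+\kappa j<(\kappa+1)\mu$. If
$y\in L$ passes through $u$, then $G(\gamma(u,y_0,\tau),y_0)$ is a translate of the zero polynomial
$G(X(y,a),y_0)$, so $g(y_0)=0$. Distinct lines through $u$ have distinct first coordinates, so $g$
has at least $(\kappa+1)\mu$ roots. Thus $g=0$. This shows that $J(G)=0$, and so $G=0$.

\emph{Step 4: counting.} Put $\kappa_1=\kappa^2+\kappa+1$. For $G\in\mathcal V$, the polynomial
$G(X(y,a),y_0)$ has total degree at most $\kappa(\kappa+1)d+\mu\le\kappa_1d$ in $(y,a)$. Comparing
coefficients of the powers of $a$, and using Step 3 and Lemma \ref{lem:doubling}, we get
\[
\mu^2h_P(d)=\dim R(\mathcal V)\le(\kappa_1d+1)\,h_L(\kappa_1d)\le2\kappa_1^{e+1}d\,h_L(d).\qedhere
\]
\end{proof}

The polynomial $F$ required above exists once we discard a few points.

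\begin{lem}\label{lem:witness}
Let $P$ be a set of affine points, and let $\mu,d$ be positive integers with
$\mu|P|<\binom{d+e}{e}$ and $d\le p/2$. Then there are $F\in K[x]$ of degree at most $d$ and
$B\subseteq P$ with $|B|\le12dp^{e-2}$ such that $\mu\le\ord_uF<\infty$ for all $u\in P\setminus B$.
\end{lem}

\begin{proof}
Requiring $\ord_uF\ge\mu$ for all $u\in P$ imposes $\mu|P|$ linear conditions over $K$, so there is
a nonzero solution $F$ of degree at most $d$. Scale $F$ so that its coefficients lie in $\F_p[b]$
and have no common factor. Let $B=\{u\in P:\ord_uF=\infty\}$, and let $L_B$ be the set of affine
lines through points of $B$.

For each $\beta\in\F_p$ the polynomial $F(x,\beta)$ is nonzero, so it has at most $dp^{e-1}$ zeros
in $\F_p^e$. It vanishes at all $p$ affine points of each line of $L_B$ with first coordinate
$\beta$, and no two of these lines share an affine point. Hence there are at most $dp^{e-2}$ such
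lines, and $|L_B|\le dp^{e-1}$. Now \eqref{eq:mix} gives
\[p|B|=I(B,L_B)\le d|B|+\sqrt{3dp^e|B|}.\]
Since $d\le p/2$, it follows that $|B|\le12dp^{e-2}$.
\end{proof}

\begin{thm}\label{thm:incidence}
Let $p$ be prime and $n\ge p^{e-1}$. Any set of at most $n$ vertices of $\Gamma$ spans
\[O\bigl(n^{1+\theta}+n^2/p^{e-1}\bigr)\]
edges.
\end{thm}

\begin{proof}
Fix an absolute constant $M\ge1$ with $M^{5/3}>13C_1$, and put
\[\mu=\lceil Mn^\theta\rceil,\qquad d=\lceil e\,(\mu n)^{1/e}\rceil.\]
Then $\binom{d+e}{e}\ge d^e/e!>\mu n$. Since $(1+\theta)/e=2\theta$, we have
$n^{2\theta}\le d\le13M^{1/3}n^{2\theta}$, and therefore
\begin{equation}\label{eq:gap}
\mu^2>C_1d\ge d.
\end{equation}
If $\mu>d$, then $n$ is bounded and there is nothing to prove. If $d>p/(2\kappa)$, then
$\sqrt p=O(n^\theta)$ and the theorem follows from \eqref{eq:mix}. So we may assume that
$\mu\le d\le p/(2\kappa)$.

The collineation group is transitive on edges. By averaging, some image of the given set has at
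least a third of its edges between affine points and affine lines. It therefore suffices to prove
that $I(P,L)\le(\kappa+25)\mu n$ whenever $P$ and $L$ are sets of affine points and lines with
$|P|+|L|\le n$.

Apply Lemma \ref{lem:witness} to $P$, and its dual to $L$. This gives two polynomials and two
exceptional sets $B\subseteq P$ and $B'\subseteq L$. By \eqref{eq:mix}, \eqref{eq:gap} and the
assumption $n\ge p^{e-1}$,
\[I(B,L)\le\frac{12dn}{p}+6\sqrt{dp^{e-1}n}\le6n+6n\sqrt d\le12\mu n,\]
and the same bound holds for $I(P,B')$. Delete $B$ and $B'$. Then repeatedly delete vertices of
degree less than $(\kappa+1)\mu$. In total we lose at most $(\kappa+25)\mu n$ edges.

Suppose that some edge survives, and let $P'$ and $L'$ be the surviving points and lines. The two
polynomials still have the required orders on these subsets. So Lemma \ref{lem:key} and its dual
give
\[\mu^2h_{P'}(d)\le C_1d\,h_{L'}(d)\qquad\text{and}\qquad\mu^2h_{L'}(d)\le C_1d\,h_{P'}(d).\]
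Both Hilbert functions are positive, so multiplying yields $\mu^2\le C_1d$. This contradicts
\eqref{eq:gap}.
\end{proof}

\begin{thm}\label{thm:prime}
Let $p$ be prime. The size $m$ of a $t$-good structure satisfies
\[
m\le\begin{cases}
tp^2+O(t^{6/5}p^{7/5})&\text{in }\sympl(3,p),\\
tp^4+O(t^{10/9}p^{31/9})&\text{in }\GH(p).
\end{cases}
\]
\end{thm}

\begin{proof}
In both cases the claim is that $m\le tp^{e-1}+O\bigl((tp^{e-1})^{1+\theta}/p\bigr)$. By
\eqref{eq:spectral} we have $m\le tp^{e-1}(1+O(p^{-1/2}))$. If $t\ge\sqrt p$, then
$(tp^{e-1})^\theta\ge\sqrt p$ and the claim follows.

Now let $t<\sqrt p$, so that $t\le(tp^{e-1})^\theta$. Let $E$ be the number of edges spanned by the
structure. Theorem \ref{thm:incidence}, with $n$ a suitable constant multiple of $tp^{e-1}$, gives
$E=O\bigl((tp^{e-1})^{1+\theta}\bigr)$. Counting the edges at the $m$ points of the structure, we
find
\[(p+1)m=E+t(N-m)\le E+tN.\]
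Since $N/(p+1)=p^{e-1}+O(p^{e-3})$, the claim follows.
\end{proof}

\section{Constructions of $t$-good structures in split Cayley hexagons}\label{sec:tgood}

In \cite[Section 4]{BBR}, a $1$-good structure of a projective plane is lifted to $\sympl(3,q)$. For
the hexagon we show that almost the whole plane is covered by an induced subgraph, and this lets us
lift $t$-good structures for every $t$. The covering comes from a rational function of degree three
that permutes the projective line.

\begin{lem}\label{lem:phi}
If $q\not\equiv2\pmod3$, then there is a linear map $\varphi\colon V\to\F_q^2$ such that
\begin{enumerate}[$(a)$]
\item the spaces $\varphi(C_a)$, $a\in\F_q\cup\{\infty\}$, are the $q+1$ distinct $1$-spaces of
$\F_q^2$;
\item $\varphi$ is bijective on $T_a$ for every $a\in\F_q$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $q\equiv1\pmod3$. Identify $\F_q^2$ with $\F_{q^2}$, choose
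$\omega\in\F_{q^2}\setminus\F_q$, and put
\[\varphi(v)=v_3-3\omega v_2+3\omega^2v_1-\omega^3v_0.\]
Then $\varphi(c_\infty)=1$, and for $a\in\F_q$ we have $\varphi(c_a)=(a-\omega)^3$ and
$\varphi(c'_a)=3(a-\omega)^2$. The elements $1$ and $a-\omega$ represent all cosets in
$\F_{q^2}^*/\F_q^*$. This group has order $q+1$, which is prime to $3$, so cubing permutes it. This
proves $(a)$. Part $(b)$ holds because $a-\omega\notin\F_q$ and $3\ne0$.

Suppose that $q\equiv0\pmod3$. Choose a nonsquare $\nu\in\F_q$ and put
$\varphi(v)=(v_0,v_3-\nu v_1)$. Then $\varphi(c_\infty)=(0,1)$, $\varphi(c_a)=(1,a^3-\nu a)$ and
$\varphi(c'_a)=(0,-\nu)$. The map $a\mapsto a^3-\nu a$ is additive and has trivial kernel, so
$(a)$ and $(b)$ hold.
\end{proof}

\begin{thm}\label{thm:lift}
Let $q\not\equiv2\pmod3$, and let $\Pi$ be the incidence graph of $\PG(2,q)$ with an incident point
and line removed. Then the incidence graph of $\GH(q)$ has an induced subgraph that is a $q^3$-fold
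cover of $\Pi$.
\end{thm}

\begin{proof}
Take $\varphi$ as in Lemma \ref{lem:phi}, and view $\PG(2,q)$ as the projective closure of $\F_q^2$.
By flag-transitivity we may assume that the removed elements are the line at infinity and the point
at infinity of $\varphi(C_\infty)$. Let $\Lambda'$ be $\Lambda$ without the planes of direction
$\infty$. Map $\Lambda'$ to $\Pi$ by sending
\begin{itemize}
\item the vector $v$ to the point $\varphi(v)$;
\item the line $v+C_a$ to the line $\varphi(v)+\varphi(C_a)$;
\item the plane $v+T_a$ to the point at infinity of $\varphi(C_a)$.
\end{itemize}
By $(a)$, the $q+1$ lines through $v$ map bijectively to the lines through $\varphi(v)$. The $q$
vectors of a line map bijectively to the points of its image in $\F_q^2$. If the direction of the
line is not $\infty$, then its plane maps to the remaining point of the image. By $(b)$, the $q$
lines in a plane map bijectively to a parallel class. So the map is bijective on neighbourhoods, and
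each of its fibres has size $q^2$. By Lemma \ref{lem:cover}, the preimage of $\Lambda'$ in $\Omega$
is the required subgraph.
\end{proof}

\begin{thm}\label{thm:tgood}
Let $q$ be a square prime power and $1\le t\le q-\sqrt q$. Then $\GH(q)$ has a $t$-good structure of
size $tq^3(q+\sqrt q+1)+q^2+q+1$.
\end{thm}

\begin{proof}
The plane $\PG(2,q)$ can be partitioned into $q-\sqrt q+1$ Baer subplanes
\cite[Section 4.3]{Hirschfeld}. As observed in \cite{GH}, deleting the points and lines of $t$ of
them leaves an induced $(q+1-t)$-regular subgraph with $q^2+q+1-t(q+\sqrt q+1)$ points. This
subgraph lies in $\Pi$, provided that we choose the removed flag inside one of the deleted
subplanes. A square is never congruent to $2$ modulo $3$, so Theorem \ref{thm:lift} applies. We get
an induced $(q+1-t)$-regular subgraph of the hexagon with
\[q^3\bigl(q^2+q+1-t(q+\sqrt q+1)\bigr)\]
points. Subtracting this from $N=(q^3+1)(q^2+q+1)$ gives the stated size.
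\end{proof}

Combining this with \eqref{eq:spectral}, and putting $k=q+1-t$, we obtain the following.

\begin{cor}\label{cor:square}
Let $q$ be a square prime power. For $1\le t\le q-\sqrt q$, the largest size of a $t$-good structure
in $\GH(q)$ lies between $tq^4+tq^{7/2}$ and $tq^4+(\sqrt3+o(1))tq^{7/2}$. Moreover, for
$\sqrt q<k\le q$,
\[c(k,12)\le2q^3(q+\sqrt q+1)(k-\sqrt q).\]
\end{cor}

\section{Constructions of $1$-good structures in split Cayley hexagons}\label{sec:1good}

For $t=1$ there is more freedom. We give one construction that uses subfields, and a second that
works over every field.

\begin{lem}\label{lem:additive}
Let $\psi$ be an additive surjection from $V$ onto an abelian group of order $q$, with
$\psi(C_\infty)=0$. Let $S$ be the set of directions $a$ for which $\psi$ is not bijective on $C_a$.
Suppose that $\psi(C_a)\cap\psi(C_{a'})=0$ for all distinct $a,a'\in S$. Then the incidence graph of
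$\GH(q)$ has an induced $q$-regular subgraph with $2\bigl(q^5-(|S|-1)q^3\bigr)$ vertices.
\end{lem}

\begin{proof}
Let $Z=\ker\psi$, and let $U$ be the set of nonzero elements of $\bigcup_{a\in S}\psi(C_a)$. Delete
from $\Lambda$
\begin{itemize}
\item the vectors in $Z$;
\item all planes with direction in $S$;
\item the lines with direction in $S\setminus\{\infty\}$ that meet $Z$;
\item the lines of direction $\infty$ on which the constant value of $\psi$ is not in $U$.
\end{itemize}
We check that every remaining vertex has degree $q$.

Let $v\notin Z$. For $a\in S\setminus\{\infty\}$, the line $v+C_a$ is deleted if and only if
$\psi(v)\in\psi(C_a)$. If $\psi(v)\in U$, this happens for exactly one $a$, and $v+C_\infty$
remains. Otherwise it happens for no $a$, and $v+C_\infty$ is deleted. So $v$ loses exactly one
neighbour.

A line with direction outside $S$ contains exactly one vector of $Z$ and keeps its plane. A
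remaining line with direction in $S$ contains no vector of $Z$ and loses its plane. A remaining
plane has direction outside $S$, so it keeps all $q$ of its lines.

The vectors and planes form one side of the bipartition of $\Lambda$. The number of them that remain
is $q^4-q^3+(q+1-|S|)q^2=q^4-(|S|-1)q^2$. Now apply Lemma \ref{lem:cover}.
\end{proof}

\begin{thm}\label{thm:subfield}
Let $s$ be a prime power.
\begin{enumerate}[$(a)$]
\item If $q=s^2$, then $\GH(q)$ has a $1$-good structure of size $q^4+(s+3)q^3+q^2+q+1$, and
\[c(q,12)\le2\bigl(q^5-(s+2)q^3\bigr).\]
\item If $q=s^3$, then $\GH(q)$ has a $1$-good structure of size $q^4+(s+2)q^3+q^2+q+1$, and
\[c(q,12)\le2\bigl(q^5-(s+1)q^3\bigr).\]
\end{enumerate}
\end{thm}

\begin{proof}
$(a)$ Define $\psi\colon V\to\F_q$ by $\psi(v)=v_2-v_1^s$. It is surjective and vanishes on $C_0$
and $C_\infty$. For $a\in\F_q^*$ we have $\psi(\xi c_a)=ay-y^s$, where $y=\xi a$. So $\psi$ has a
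nontrivial kernel on $C_a$ exactly when $a$ is an $(s-1)$-th power, that is, when $a^{s+1}=1$. In
that case each $u=ay-y^s$ satisfies $u^s=-a^su$, so a nonzero element of $\psi(C_a)$ determines $a$.
Hence Lemma \ref{lem:additive} applies with $|S|=s+3$.

$(b)$ Let $\Tr$ be the trace from $\F_q$ to $\F_s$, and choose $\omega\in\F_q\setminus\F_s$. Define
$\psi\colon V\to\F_s^3$ by
\[\psi(v)=\bigl(\Tr(v_0+2\omega v_1+\omega^2v_2),\ \Tr(v_1+\omega v_2),\ \Tr(v_2)\bigr).\]
Then $\psi(C_\infty)=0$. For $a\in\F_q$ and $y=1+\omega a$ we have
\[\psi(\xi c_a)=\bigl(\Tr(\xi y^2),\Tr(\xi ya),\Tr(\xi a^2)\bigr).\]
As $a$ runs through $\F_q$, the ratio $(y:a)$ runs once through $\PG(1,q)\setminus\{(\omega:1)\}$,
and this set contains $\PG(1,s)$. If $(y:a)\notin\PG(1,s)$, then $y/a$ has degree $3$ over $\F_s$.
So $y^2,ya,a^2$ form a basis of $\F_q$ over $\F_s$, and $\psi$ is bijective on $C_a$. In particular
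$\psi$ is surjective. If $(y:a)=(\alpha:\beta)$ with $\alpha,\beta\in\F_s$, then $\psi(C_a)$ is the
$1$-space spanned by $(\alpha^2,\alpha\beta,\beta^2)$. These $s+1$ spaces are distinct. Hence Lemma
\ref{lem:additive} applies with $|S|=s+2$.
\end{proof}

A \emph{hyperplane} of $\GH(q)$ is a set of points that meets every line in $1$ or $q+1$ points, and
a \emph{dual hyperplane} is a set of lines with the dual property. The construction in
\cite[Theorem 5.1]{BBR} combines a particular hyperplane with a dual hyperplane. In fact any such
pair can be used, and it pays to place the two at random.

\begin{lem}\label{lem:pair}
Suppose that a hyperplane $H$ omits $m>N/2$ points and a dual hyperplane $H^*$ omits $m^*>N/2$
lines. Then the incidence graph of $\GH(q)$ has a nonempty induced $q$-regular subgraph with at most
\[\frac{m\,m^*}{q(q^4+q^2+1)}\]
vertices on each side.
\end{lem}

\begin{proof}
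Keep the points outside $H$ that lie on some line outside $H^*$, and the lines outside $H^*$ that
contain some point outside $H$. A kept point lies on exactly $q$ lines outside $H^*$, and all of
these are kept. The dual statement also holds, so the subgraph is $q$-regular.

Counting flags shows that exactly $m(q+1)/q$ lines are not contained in $H$. This number and $m^*$
both exceed $N/2$, so some line is kept. Now replace $H$ by its image under a uniformly random
collineation. By transitivity on lines, the expected number of kept lines is $m^*m(q+1)/(qN)$, which
equals the stated bound.
\end{proof}

\begin{thm}\label{thm:allq}
For every prime power $q\ge4$,
\[
c(q,12)\le\begin{cases}
2(q^5-3q^3-q^2+2q+3)&\text{in all cases},\\
2(q^5-4q^3-q^2+5q+2)&\text{if $q$ is even},\\
2(q^5-5q^3+8q)&\text{if $q$ is a power of $3$},
\end{cases}
\]
and each bound is given by an induced subgraph of the incidence graph of $\GH(q)$.
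\end{thm}

\begin{proof}
By \cite[Lemma 5.3]{BBR}, some $4$-space of $\PG(6,q)$ meets exactly $q^4+3q^3+q^2+q+1$ lines of
$\GH(q)$. A $4$-space meets every plane, so it meets one or all of the lines of a plane pencil.
These lines therefore form a dual hyperplane $H^*$ with $m^*=q^5-2q^3>N/2$. We apply Lemma
\ref{lem:pair} with three choices of $H$, each having $m\ge m^*$. In each case we round the bound
down to an integer.

For arbitrary $q$, let $H$ be a hyperbolic hyperplane section $\Q^+(5,q)$ of $\Q(6,q)$. It has
$(q^2+1)(q^2+q+1)$ points, so $m=q^5-q^2$. The bound of the lemma is
\[q^5-3q^3-q^2+2q+3+\frac{q-3}{q^2-q+1}.\]

For even $q$, let $H$ be the set of points of $\Q(6,q)$ satisfying $X_1X_2+X_3X_4+X_3^2=0$. The polar
form of this quadratic form is $p_{12}+p_{34}$, which vanishes on every line of $\GH(q)$. On each
such line the quadratic form is therefore the square of a linear form, so $H$ is a hyperplane. It
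contains the $q^2+q+1$ points with $X_1=X_2=X_3=X_4=0$. For its other points, $(X_1:X_2:X_3:X_4)$ is
one of the $(q+1)^2$ points of a hyperbolic quadric in $\PG(3,q)$. Each of these has
$(X_1,X_2,X_4)\ne0$, and so extends to exactly $q^2$ points of $\Q(6,q)$. Hence $m=q^5-q^3-q^2$, and
the bound of the lemma is
\[q^5-4q^3-q^2+5q+3-\frac{q^3+2q^2+5q+3}{q^4+q^2+1}.\]

If $q$ is a power of $3$, then $\GH(q)$ is self-dual \cite[Corollary 3.5.7]{VM}. Let $H$ be the image
of $H^*$ under a duality. Then $m=q^5-2q^3$, and the bound of the lemma is
\[q^5-5q^3+8q-\frac{3q^3+8q}{q^4+q^2+1}.\qedhere\]
\end{proof}

\section{Concluding remarks}\label{sec:end}

The new bounds on $c(q,12)$ matter when $q-1$ is not a prime power. For example, they lower the
bound \eqref{eq:BBR} on $c(11,12)$ from $314\,116$ to $313\,924$, and that on $c(16,12)$ from
$2\,072\,576$ to $2\,048\,000$.

Write $q^4+r(q)q^3$ for the largest size of a $1$-good structure in $\GH(q)$. We have shown that the
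growth of $r(q)$ depends on the arithmetic of $q$:
\[
r(q)=\Theta(q^{1/2})\ \text{ for squares},\qquad r(q)>q^{1/3}\ \text{ for cubes},\qquad
r(q)=O(q^{4/9})\ \text{ for primes}.
\]
For squares, the ratio $r(q)/\sqrt q$ lies between $1$ and $\sqrt3+o(1)$, and we have not closed
this gap. For $q=p^h$ with $h$ prime to $6$, our constructions give only a bounded value of $r(q)$.
The proof of Theorem \ref{thm:prime} needs the orders of vanishing in \eqref{eq:orders} to be less
than the characteristic, so it does not cover odd powers $h\ge3$. Two questions remain.

\begin{quote}
\textbf{Open problems}: Is $r(p)$ bounded as $p$ runs through the primes? Is $r(q)=o(\sqrt q)$ as
$q$ runs through the prime powers that are not squares?
\end{quote}

\end{document}
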